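# Sharp local well-posedness for free-boundary incompressible ideal MHD with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and continuous dependence for the free-boundary incompressible ideal MHD equations with surface tension. The velocity and magnetic field lie in $H^s$ and the surface in $H^{s+1}$, for every real $s>d/2+1$. The result holds in every dimension $d\ge2$ and on bounded connected domains of arbitrary topology. The lifespan does not depend on $s$. We also show that the theorem fails for $1<s\le d/2+1$.

## 1. Introduction

Let $d\ge2$ and $\sigma>0$. A perfectly conducting fluid occupies a bounded connected domain $\Omega_t$ with outer normal $\mathbf n$. Its boundary consists of a free surface $\Gamma_t$, with mean curvature $\kappa=\operatorname{div}_{\Gamma_t}\mathbf n$, and a disjoint fixed smooth wall $\Sigma$, which may be empty. The equations are

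$$
\begin{cases}
\partial_tv+v\cdot\nabla v-B\cdot\nabla B+\nabla P=0&\text{in }\Omega_t,\\
\partial_tB+v\cdot\nabla B-B\cdot\nabla v=0,\quad \operatorname{div}v=\operatorname{div}B=0&\text{in }\Omega_t,\\
P=\sigma\kappa,\quad B\cdot\mathbf n=0,\quad\text{normal velocity}=v\cdot\mathbf n&\text{on }\Gamma_t,\\
v\cdot\mathbf n=B\cdot\mathbf n=0&\text{on }\Sigma .
\end{cases}\tag{1.1}
$$

### Previous results

Gu, Luo and Zhang [GLZ] proved local existence and uniqueness for the flat initial domain $\mathbb T^2\times(0,1)$, with $v_0,B_0\in H^{9/2}$ and $v_0|_{\Gamma_0}\in H^5$. Li and Li [LL] treated graph interfaces for integers $s\ge6$.

The best three-dimensional well-posedness result we know is due to Liu and Xin [LX], who also allow a vacuum magnetic field. For simply connected domains and $(v,B,\Gamma)\in H^{3k/2}\times H^{3k/2}\times H^{3k/2+1}$, with $k$ an integer, they prove existence when $3k/2\ge3$. They prove uniqueness and continuous dependence when $3k/2\ge9/2$. Liu and Luo [LLu] treat the two-dimensional plasma–vacuum problem. Luo and Yang [LY] recently proved $H^3$ a priori estimates and a blow-up criterion on general domains in $\mathbb R^3$. They list $H^3$ local well-posedness on such domains as open.

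Without surface tension, and under the Taylor sign condition, Ifrim, Pineau, Tataru and Taylor [IPTT] reached $s>d/2+1$ with extra regularity along $B$. Hao and Yang [HY] removed that extra condition for $d=3$, $5/2<s<4$ and domains diffeomorphic to a ball.

With surface tension and $B=0$, Shatah and Zeng [SZ1, SZ2] developed an $H^3$ theory in three dimensions; see also the a priori estimates in [DKT]. For irrotational flows, Alazard, Burq and Zuily [ABZ] reached $s>d/2+1$.

### Setting and results

We work in a flat torus $\mathbb X$ of dimension $d$. This covers bounded domains in $\mathbb R^d$ and in $\mathbb T^{d-1}\times\mathbb R$. Fix a smooth connected domain $\Omega_*\subset\mathbb X$ with outer normal $\nu$ and boundary $M\sqcup\Sigma$, where $M\neq\emptyset$ and $\Sigma$ are unions of boundary components.

On a collar of $M$ disjoint from $\Sigma$, use coordinates $(y,r)\in M\times[-4\rho,4\rho]$. Here $y$ is the nearest point of $M$, and $r$ is the signed distance, reparametrized on each normal line so that $dx=dy\,dr$. For $\|\eta\|_{L^\infty}<\rho$, let $\Omega_\eta$ equal $\{r<\eta(y)\}$ in the collar and $\Omega_*$ outside it. Its free surface is $\Gamma_\eta=\{r=\eta(y)\}$. Every domain with a $C^2$ free surface has this form for a suitable smooth $M$.

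Let $\mathbf H^s$ be the set of states $W=(\eta,v,B)$ with $\eta\in H^{s+1}(M)$, $\|\eta\|_{L^\infty}<\rho$, and divergence-free $v,B\in H^s(\Omega_\eta)$, where $B$ is tangent to $\partial\Omega_\eta$ and $v$ is tangent to $\Sigma$. Put

$$
\|W\|_{\mathbf H^s}=\|\eta\|_{H^{s+1}}+\|v\|_{H^s}+\|B\|_{H^s}+(\rho-\|\eta\|_{L^\infty})^{-1}.
$$

We say $W_j\to W$ if $\eta_j\to\eta$ in $H^{s+1}$ and some extensions of $(v_j,B_j)$ converge in $H^s(\mathbb X)$ to an extension of $(v,B)$. A *solution* is a continuous curve in $\mathbf H^s$, with $\eta\in C^1([0,T]\times M)$, that satisfies (1.1) for some $P\in L^1_tH^1(\Omega_t)$.

**Theorem 1.** *Let $s>d/2+1$ be real.*

**(a)** *For each $K_0$ there are $T,C>0$ such that every $W_0$ with $\|W_0\|_{\mathbf H^s}\le K_0$ is the initial value of a solution $W\in C([0,T];\mathbf H^s)$ with $\sup_t\|W(t)\|_{\mathbf H^s}\le C$.*

**(b)** *Solutions are unique on any time interval.*

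**(c)** *The map $W_0\mapsto W$ in (a) is continuous from $\mathbf H^s$ to $C([0,T];\mathbf H^s)$.*

**(d)** *If $W\in C([0,T];\mathbf H^s)$ is any solution and $W(0)\in\mathbf H^{s_1}$ with $s_1>s$, then $W\in C([0,T];\mathbf H^{s_1})$.*

Thus the maximal time $T^*$ of existence in $\mathbf H^s$ does not depend on $s$. If it is finite, then $\|W(t)\|_{\mathbf H^{s_0}}\to\infty$ as $t\to T^*$, for every $s_0\in(d/2+1,s]$.

In three dimensions, Theorem 1 lowers the threshold for well-posedness of (1.1) from $9/2$ to any $s>5/2$. It needs no flatness, simple connectedness or extra trace regularity. The case $s=3$ answers the question in [LY]. To our knowledge, the full range of $s$ is new even for rotational flows with $B=0$. We do not consider a vacuum field or the limit $\sigma\to0$.

**Theorem 2.** *Let $\Omega_*$ be a ball, or the slab $\mathbb T^{d-1}\times(0,1)$ with fixed bottom. Let $1<s\le d/2+1$ and $\varepsilon>0$. There are divergence-free $v_0,B_0\in C_c^\infty(\Omega_*)$ with $\|v_0\|_{H^s}+\|B_0\|_{H^s}\le\varepsilon$ such that the smooth solution with data $(0,v_0,B_0)$ satisfies*

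$$
T^*\le\varepsilon\qquad\text{or}\qquad\|v(\varepsilon)\|_{H^s}+\|B(\varepsilon)\|_{H^s}\ge1/\varepsilon .
$$

We do not decide which alternative occurs. In either case, (a) and (d) cannot both hold for these $s$, so the range in Theorem 1 is sharp.

### Method

We reduce (1.1) to a capillary wave equation on $M$, coupled to two transport equations on $\mathbb X$. Several ingredients are known:

- The surface equation is of the type used by Sun, Wang and Zhang [SWZ].
- The modified curvature as an unknown, and the self-adjoint structure of the capillary operator, come from [SZ1, SZ2].
- The interior unknowns are a variant of the Weber, or impulse, variables [O].
- Time-dependent norms and the splitting used for continuous dependence follow Kato [K].

The main new step is Lemma 3.1. It shows that vector fields of class $H^{s-1/2}$ are skew-symmetric, up to bounded errors, in the fractional Hilbert scale of the capillary operator. The range of exponents is wide enough for one linear estimate to control both the curvature and the difference of two surfaces. A paraproduct choice of gauge prevents loss of derivatives in the impulse variables. This removes the need for div–curl systems and their topological conditions.

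## 2. Preliminaries

Until Section 6, $s>d/2+1$. Write $\|\cdot\|_p$ for the $H^p$ norm on $\mathbb X$, or the restriction norm on a domain. Write $|\cdot|_p$ for the $H^p(M)$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2(M)$ pairing. A vector field $X$ on $M$ acts as a derivation, with adjoint $X^*=-X-\operatorname{div}X$.

We often use that $s>2$, and that $H^{s-1}(\Omega_*)$ and $H^{s-3/2}(M)$ are algebras of bounded functions. Fix a linear extension operator $E$ from $\Omega_*$ to $\mathbb X$, bounded on $L^\infty$ and on $H^p$ for $p\ge0$.

### 2.1. Standard estimates

The following facts are standard; see [BCD, Chapters 2–3].

**Products.** In dimension $n$, if $\beta>n/2$, then $H^\beta$ multiplies $H^p$ for $|p|\le\beta$. For $-\beta<p\le\beta$ and $\epsilon\ge0$,

$$
\|fg\|_{p+\epsilon}\lesssim\|f\|_{\beta+\epsilon}\|g\|_p+\|f\|_\beta\|g\|_{p+\epsilon}.\tag{2.1}
$$

Also, $H^{p_1}\cdot H^{p_2}\subset H^p$ if $p_1+p_2>0$, $p\le\min(p_1,p_2)$ and $p<p_1+p_2-n/2$. Composition with a smooth function is a smooth map on $H^\beta$. It obeys bounds in $H^{\beta+\epsilon}$ that are linear in the top norm.

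**Transport.** If $Y\in L^1_tH^s(\mathbb X)$ and $0\le p\le s$, the equation $\partial_tm+Y\cdot\nabla m=g\in L^1_tH^p$ has a unique solution in $C_tH^p$ for each $m(0)\in H^p$, and

$$
\|m(t)\|_p\le Ce^{C\int_0^t\|Y\|_s}\Big(\|m(0)\|_p+\int_0^t\|g\|_p\Big).\tag{2.2}
$$

For $p>s$, solutions in $C_tH^p$ satisfy

$$
\|m(t)\|_p\lesssim\|m(0)\|_p+\int_0^t\big(\|g\|_p+\|Y\|_s\|m\|_p+\|Y\|_p\|m\|_s\big).\tag{2.3}
$$

**Paraproducts.** With Bony's decomposition $fg=T_fg+T_gf+R(f,g)$, and summation over $i$, define for vector fields on $\mathbb X$

$$
\mathcal B(w,Y):=w_i\nabla Y_i-\nabla(T_{w_i}Y_i)=T_{\nabla Y_i}w_i+R(w_i,\nabla Y_i)-T_{\nabla w_i}Y_i .
$$

The paraproduct and remainder estimates give

$$
\|\mathcal B(w,Y)\|_p\lesssim
\begin{cases}
\|w\|_s\|Y\|_p+\|w\|_p\|Y\|_s,&p\ge s,\\
\min(\|w\|_s\|Y\|_p,\ \|w\|_p\|Y\|_s),&0<p\le s-1 .
\end{cases}\tag{2.4}
$$

**Lemma 2.1.** *The bounds in the following statements depend only on the indicated norms of the coefficients and on their ellipticity constants.*

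*(a) Let $\mathsf g\in H^\beta(\Omega_*)$ be symmetric positive definite, with $\beta>d/2$, and let $3/2<p\le\beta+1$. Prescribe $\operatorname{div}(\mathsf g\nabla\psi)\in H^{p-2}$ and conormal data $\nu\cdot\mathsf g\nabla\psi\in H^{p-3/2}(\Sigma)$. On $M$, prescribe either Dirichlet data in $H^{p-1/2}$ or conormal data in $H^{p-3/2}$. Then there is a unique solution in $H^p$. In the pure conormal case this holds for compatible data, modulo constants.*

*(b) Let $a\in H^s(M)$ be a symmetric positive definite tensor and $0\le c\in H^{s-1}(M)$. Put $L_a=1-\operatorname{div}(a\nabla\,\cdot)$. Then $L_a+c:H^p\to H^{p-2}$ is an isomorphism for $|p-1|\le s$.*

*Proof.* For smooth coefficients this is classical [LM]. Bony's decomposition gives, for some $\epsilon>0$,

$$
\|fw\|_{p-1}\le C\|f\|_{L^\infty}\|w\|_{p-1}+C\|f\|_\beta\|w\|_{p-1-\epsilon}.
$$

Localize to small sets, freeze $\mathsf g$ there, and use this inequality to absorb its oscillation. We obtain $\|\psi\|_p\le C\|\text{data}\|+C\|\psi\|_{p-\epsilon}$. Interpolation and the $H^1$ energy estimate remove the last term. The method of continuity proves (a). The same argument proves (b) for $1<p\le s+1$. Duality and interpolation give the remaining $p$. ∎

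### 2.2. Flattening the domain

Fix $K_*$ large enough that the surfaces under consideration lie in the convex set

$$
\mathcal O=\{\eta:\ \|\eta\|_{L^\infty}<\rho,\ \|\eta\|_{C^2}<K_*\}.
$$

Constants may depend on $K_*$. Choose $\chi\in C_c^\infty(-4\rho,4\rho)$ with $\chi(0)=1$ and $|\chi'|\le1/(3\rho)$. As in [La], use the smoothing map

$$
\tilde\eta=\chi(r)e^{\epsilon_0r^2\Delta_M}\eta,\qquad\Phi(y,r)=(y,r+\tilde\eta(y,r)).
$$

The maximum principle gives $|\partial_r\tilde\eta|\le\frac13+C\epsilon_0K_*$. For small $\epsilon_0$, the map $\Phi$, extended by the identity, is therefore a diffeomorphism of $\mathbb X$ taking $\Omega_*$ to $\Omega_\eta$. Expanding in eigenfunctions of $\Delta_M$ gives $\|\tilde\eta\|_{p+1/2}\lesssim|\eta|_p$ for $p\ge0$.

Put $\mathsf j=\det D\Phi$ and $\mathsf g=\mathsf j(D\Phi)^{-1}(D\Phi)^{-T}$. Then $(D\Phi)^{\pm1},\mathsf j,\mathsf g\in H^{s+1/2}$ depend smoothly on $\eta\in\mathcal O\cap H^{s+1}$. Their derivatives in a direction $\dot\eta$ are bounded in $H^p$ by

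$$
C(|\eta|_{s+1})\,|\dot\eta|_{p+1/2},\qquad0\le p\le s+\tfrac12.\tag{2.5}
$$

Composition and inversion of Sobolev diffeomorphisms are continuous [IKT]. Hence convergence in $\mathbf H^s$ is equivalent to convergence of $(\eta,v\circ\Phi,B\circ\Phi)$ in $H^{s+1}(M)\times H^s(\Omega_*)^2$.

Let $\varphi=r-\eta(y)$. If $Z$ is a vector field on $\Omega_\eta$ and $\alpha=(D\Phi)^T(Z\circ\Phi)$, then

$$
\operatorname{div}(\mathsf g\alpha)=\mathsf j\,(\operatorname{div}Z)\circ\Phi,\qquad\nu\cdot\mathsf g\alpha=(Z\cdot\nabla\varphi)\circ\Phi\ \text{ on }M.\tag{2.6}
$$

### 2.3. The Dirichlet–Neumann operator

Let $\mathcal Hf$ solve $\operatorname{div}(\mathsf g\nabla\mathcal Hf)=0$, with value $f$ on $M$ and zero conormal data on $\Sigma$. Put

$$
G_0f=\nu\cdot\mathsf g\nabla\mathcal Hf|_M,\qquad G=G_0+\Pi,
$$

where $\Pi f$ is the mean of $f$ over $M$. Green's formula gives, for $G_0$ and its derivative with respect to $\mathsf g$,

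$$
\langle G_0f_1,f_2\rangle=\int_{\Omega_*}\mathsf g\nabla\mathcal Hf_1\cdot\nabla\mathcal Hf_2,\qquad
\langle G_0'[\dot{\mathsf g}]f_1,f_2\rangle=\int_{\Omega_*}\dot{\mathsf g}\nabla\mathcal Hf_1\cdot\nabla\mathcal Hf_2.\tag{2.7}
$$

So $G$ is symmetric and coercive on $H^{1/2}$. If $\mathsf g\in H^\beta$ with $\beta>d/2$, then for $|p-\frac12|\le\beta$,

$$
G:H^p\to H^{p-1}\text{ is an isomorphism, smooth in }\mathsf g,\qquad|G_0'[\dot{\mathsf g}]f|_{p-1}\le C\|\dot{\mathsf g}\|_\beta|f|_p.\tag{2.8}
$$

For $p>1$ this follows from Lemma 2.1(a). Symmetry, duality and interpolation give the other $p$. We use (2.8) with $\beta=s+\frac12$ and with $\beta=s-1$.

### 2.4. Curvature

The area of $\Gamma_\eta$ is $\int_M\Psi(y,\eta,d\eta)\,dy$, where $\Psi(y,r,\xi)=|dr-\xi|$. Since $dx=dy\,dr$, its $L^2(M)$ gradient is the mean curvature:

$$
\kappa(\eta)=-\operatorname{div}\Psi_\xi+\Psi_r,\qquad
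\kappa'(\eta)h=-\operatorname{div}(\Psi_{\xi\xi}\nabla h)+(\Psi_{rr}-\operatorname{div}\Psi_{\xi r})h .
$$

The tensor $a(\eta)=\Psi_{\xi\xi}\in H^s$ is uniformly positive on $\mathcal O$. Put $\mathcal K(\eta)=\kappa(\eta)+\lambda\eta$, with $\lambda=\lambda(K_*)$ so large that

$$
\mathcal K'(\eta)=L_{a(\eta)}+c(\eta),\qquad0\le c(\eta)\in H^{s-1}.
$$

Averaging $a$ and $c$ along a segment gives

$$
\mathcal K(\eta_1)-\mathcal K(\eta_2)=(L_{\bar a}+\bar c)(\eta_1-\eta_2).\tag{2.9}
$$

Lemma 2.1(b) applies to both operators.

For a smooth vector field $e$, the expression $e\mathcal K(\eta)-L_{a(\eta)}(e\eta)$ contains no third derivatives of $\eta$, so it lies in $H^{s-1}$. Lemma 2.1(b) therefore gives the regularity estimate

$$
|\eta|_{s+1+\epsilon}\le C(|\eta|_{s+1})\big(1+|\mathcal K(\eta)|_{s-1+\epsilon}\big),\qquad0\le\epsilon\le\tfrac12.\tag{2.10}
$$

## 3. The linear capillary equation

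### 3.1. A Hilbert scale

Let $\mathcal A_K$ be the convex set of pairs $(\eta,a)$ with $\eta\in\mathcal O$, $|\eta|_{s+1}+|a|_s\le K$ and $a\ge K^{-1}$. Here $a$ need not equal $a(\eta)$. Let $A=A_2A_1$ be either $L_aG$ or $GL_a$. Write $o_i\in\{1,2\}$ for the order of $A_i$, and put $\mu_*=o_1/2$. In both cases, Lemma 2.1 and (2.8) show that

$$
A:H^p\to H^{p-3}\text{ is an isomorphism for }2-s\le p\le s+1.\tag{3.1}
$$

Give $H^{\mu_*}$ the equivalent inner product $\langle A_1f,g\rangle$. Then $A^{-1}$ is compact, symmetric and positive, because $A_1A^{-1}=A_2^{-1}$. So $A$ has an orthonormal eigenbasis, which defines its powers. Set

$$
\Lambda=A^{1/3},\qquad Q_\mu(f,g)=\langle A_1\Lambda^{\mu-\mu_*}f,\Lambda^{\mu-\mu_*}g\rangle,\qquad[f]_\mu=Q_\mu(f,f)^{1/2}.
$$

Then, uniformly on $\mathcal A_K$,

$$
[f]_\mu\simeq|f|_\mu\quad(|\mu|\le s+1),\qquad Q_\mu(Af,g)=Q_{\mu+3/2}(f,g).\tag{3.2}
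$$

Indeed, the equivalence holds at $\mu_*$, at $\mu_*-3$ by (3.1), and between these values by interpolation. Steps of length $3$, using (3.1), give the whole range.

Put $R_\tau=(\tau+A)^{-1}$ and $J_\tau=\tau R_\tau$. Each $J_\tau$ is a $Q_\mu$-symmetric contraction, and $J_\tau\to1$ strongly as $\tau\to\infty$. For $0<\vartheta<1$, the spectral theorem gives

$$
[R_\tau f]_{\mu+3\vartheta}\le\tau^{\vartheta-1}[f]_\mu,\qquad[(1-J_\tau)f]_{\mu-3\vartheta}\le\tau^{-\vartheta}[f]_\mu,\tag{3.3}
$$

$$
\int_0^\infty\tau^{1-2\vartheta}[R_\tau f]_{\mu+3\vartheta}^2\,d\tau=C_\vartheta[f]_\mu^2.\tag{3.4}
$$

**Lemma 3.1.** *Let $\mu\in I:=(\frac32-s,s-\frac12)$, and let $X\in H^{s-1/2}$ be a vector field on $M$. Uniformly on $\mathcal A_K$ and in $\tau\ge1$:*

*(i) $|Q_\mu(Xf,f)|\le C|X|_{s-1/2}|f|_\mu^2$ for $f\in H^{\mu+1}$.*

*(ii) $|[X,J_\tau]f|_\mu\le C|X|_{s-1/2}|f|_\mu$.*

*(iii) The form $Q_\mu$ and the operator $J_\tau$ on $H^\mu$ are Lipschitz functions of $(\eta,a)$ for the norm of $H^{s-1/2}\times H^{s-3/2}$.*

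*Proof.* By density we may take $X$ smooth. Let $\mathfrak d$ be one of two derivations on operators:

- the commutator with $X$, where $|X|_{s-1/2}\le1$;
- the derivative along a segment in $\mathcal A_K$, whose direction $(\dot\eta,\dot a)\in H^{s+1}\times H^s$ satisfies $|\dot\eta|_{s-1/2}+|\dot a|_{s-3/2}\le1$.

All operator bounds below are uniform.

*Step 1: the factors.* Put $A_i^\flat=A_iX+X^*A_i$ in the first case, and $A_i^\flat=\mathfrak dA_i$ in the second. We claim that

$$
A_i^\flat:H^p\to H^{p-o_i},\qquad o_i+\tfrac12-s\le p\le s-\tfrac12.\tag{3.5}
$$

In the second case, this follows for $G$ from (2.5) and (2.8) with $\beta=s-1$. For $L_a$ it holds because $\dot a$ multiplies $H^{p-1}$.

In the first case, extend $X$ to a smooth field $\tilde X$ on $\overline{\Omega_*}$ that vanishes near $\Sigma$ and satisfies $\|\tilde X\|_s\le C$. Put

$$
\hat{\mathsf g}=\tilde X\cdot\nabla\mathsf g+(\operatorname{div}\tilde X)\mathsf g-(D\tilde X)\mathsf g-\mathsf g(D\tilde X)^T,\qquad\|\hat{\mathsf g}\|_{s-1}\le C.
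$$

Let $\psi_k=\mathcal Hf_k$, with $f_1,f_2$ smooth. Since $\tilde X$ is tangent to the boundary,

$$
0=\int\operatorname{div}\big(\tilde X\,(\mathsf g\nabla\psi_1\cdot\nabla\psi_2)\big)
=\int\hat{\mathsf g}\nabla\psi_1\cdot\nabla\psi_2+\mathsf g\nabla(\tilde X\psi_1)\cdot\nabla\psi_2+\mathsf g\nabla\psi_1\cdot\nabla(\tilde X\psi_2).
$$

By Green's formula and (2.7), this says $G_0X+X^*G_0=-G_0'[\hat{\mathsf g}]$. The same computation on $M$ gives

$$
L_aX+X^*L_a=\operatorname{div}(\hat a\nabla\,\cdot)-\operatorname{div}X,\qquad|\hat a|_{s-3/2}\le C.
$$

Finally, $\Pi Xf=-\Pi(f\operatorname{div}X)$ and $X^*\Pi f=-(\operatorname{div}X)\Pi f$. These formulas prove (3.5).

Since $[X,A_i]=-A_i^\flat-(\operatorname{div}X)A_i$, both derivations satisfy

$$
\mathfrak dA_i:H^p\to H^{p-o_i},\qquad o_i+\tfrac32-s\le p\le s-\tfrac12 .
$$

*Step 2: the product.* Write $\mathfrak dA=C_1+C_2$, where $C_1=A_2\,\mathfrak dA_1$ and $C_2=(\mathfrak dA_2)A_1$. For either order of the factors, Step 1 shows that $C_i:H^p\to H^{p-3}$ for $p\in I_i$, where

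$$
I_1=[\tfrac72-s,\ s-\tfrac12],\qquad I_2=[\tfrac92-s,\ s+\tfrac12].
$$

These intervals are nonempty because $s>2$. They need not intersect, so we treat $C_1$ and $C_2$ separately.

Let $\mu\le\mu'<\mu+1$ lie in $I$. Then $\mu'<\max I_i$ and $\mu+3>\min I_i$. We can therefore choose $p=p_i\in I_i\cap(\mu',\mu+3)$. The numbers

$$
\vartheta=\frac{p-\mu}3,\qquad\vartheta'=\frac{\mu'-p+3}3
$$

lie in $(0,1)$, and $\vartheta+\vartheta'=1+(\mu'-\mu)/3$.

*Step 3: the resolvent.* On $L^2$ we have $\mathfrak dR_\tau=-R_\tau(\mathfrak dA)R_\tau$. This is justified by (3.1), since $X$ is smooth and the segment lies in $H^{s+1}\times H^s$. Taking $\mu'=\mu$ and using (3.3),

$$
\tau[R_\tau C_iR_\tau f]_\mu\le\tau^{\vartheta'}[C_iR_\tau f]_{p-3}\le C\tau^{\vartheta'}[R_\tau f]_p\le C[f]_\mu .
$$

Thus $\mathfrak dJ_\tau$ is bounded on $H^\mu$. This proves (ii) and the statement about $J_\tau$ in (iii).

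*Step 4: fractional powers.* Let $b=(\mu'-\mu)/3>0$. Then

$$
\Lambda^{\mu-\mu'}=\frac{\sin\pi b}{\pi}\int_0^\infty\tau^{-b}R_\tau\,d\tau .
$$

We may apply $\mathfrak d$ under the integral, because $R_\tau$ and $\mathfrak dR_\tau$ are $O((1+\tau)^{-1})$ on $L^2$. By the symmetry of $R_\tau$,

$$
|Q_{\mu'}(R_\tau C_iR_\tau f,g)|\le[C_iR_\tau f]_{p-3}[R_\tau g]_{2\mu'-p+3}\le C[R_\tau f]_{\mu+3\vartheta}[R_\tau g]_{\mu'+3\vartheta'}.
$$

We have $\tau^{-b}=\tau^{1/2-\vartheta}\tau^{1/2-\vartheta'}$. Cauchy–Schwarz and (3.4) now give

$$
\mathfrak d\Lambda^{\mu-\mu'}:H^\mu\to H^{\mu'}.\tag{3.6}
$$

Leibniz's rule and the identity $\mathfrak d(S^{-1})=-S^{-1}(\mathfrak dS)S^{-1}$ extend (3.6) to all $\mu,\mu'\in I$.

*Step 5: conclusion.* Take $\mu'=\mu_*\in I$. The statement about $Q_\mu$ in (iii) follows from (3.6) and from (3.5) with $p=\mu_*$. For (i), put $g=\Lambda^{\mu-\mu_*}f$. Then

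$$
Q_\mu(Xf,f)=\langle A_1Xg,g\rangle+O(|f|_\mu^2)=\tfrac12\langle A_1^\flat g,g\rangle+O(|f|_\mu^2)=O(|f|_\mu^2).\qquad∎
$$

### 3.2. The Cauchy problem

Let $\mathcal E^\mu=H^{\mu+3/2}\times H^\mu$, and consider

$$
\mathcal Ph:=h_{tt}+(X^++X^-)h_t+X^-X^+h+\sigma Ah .
$$

We assume the following on $[0,T]$:

**(H)** $(\eta,a)\in\mathcal A_K$ and $|X^\pm|_{s-1/2}\le K$. Moreover, $(\eta,a,X^\pm)$ is $K_1$-Lipschitz in time with values in $H^{s-1/2}\times H^{s-3/2}\times H^{s-2}$.

**Proposition 3.2.** *Assume (H), and let $\frac32-s<\mu<s-2$.*

*(a) For data in $\mathcal E^\mu$ and $g\in L^1_tH^\mu$, the equation $\mathcal Ph=g$ has a unique solution with $(h,h_t)\in L^\infty_t\mathcal E^\mu$. It lies in $C_t\mathcal E^\mu$, and*

$$
\|(h,h_t)(t)\|_{\mathcal E^\mu}\le C(K)e^{C(K,K_1)t}\Big(\|(h,h_t)(0)\|_{\mathcal E^\mu}+\int_0^t|g|_\mu\Big).\tag{3.7}
$$

*(b) Suppose that operators $\mathcal P_j$ satisfy (H) uniformly, and that their coefficients $(\eta,a,X^\pm)$ converge to those of $\mathcal P$ in $C_tL^2$. For fixed data and $g$, the solutions converge in $C_t\mathcal E^\mu$.*

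*Proof.* Put $w=h_t+X^+h$ and $U=(h,w)$. The $\mathcal E^\mu$ norms of $U$ and $(h,h_t)$ are equivalent, with constants $C(K)$. The equation becomes

$$
U_t+\mathcal MU=(0,\ g+(\partial_tX^+)h),\qquad\mathcal MU=(X^+h-w,\ X^-w+\sigma Ah).
$$

Since $H^{s-2}\cdot H^{\mu+1/2}\subset H^\mu$, we have $|(\partial_tX^+)h|_\mu\le CK_1|h|_{\mu+3/2}$.

Use the inner product $\mathcal Q=\sigma Q_{\mu+3/2}\oplus Q_\mu$. Both indices lie in $I$, so $\mathcal Q$ is Lipschitz in time. By (3.2), the two terms of $\mathcal Q(\mathcal MU,U)$ without $X^\pm$ cancel. Lemma 3.1(i) then gives

$$
|\mathcal Q(\mathcal MU,U)|\le C\|U\|_{\mathcal E^\mu}^2,\qquad U\in\mathcal E^{\mu+3/2}.\tag{3.8}
$$

*Existence.* Replace $\mathcal M$ by $J_\tau\mathcal MJ_\tau$. Since $J_\tau$ maps $\mathcal E^\mu$ to $\mathcal E^{\mu+3/2}$, this gives a linear ODE in $\mathcal E^\mu$. By (3.8) and the symmetry of $J_\tau$, its solutions $U_\tau$ obey the bound (3.7) uniformly in $\tau$. The operator $\mathcal M$ is bounded from $\mathcal E^\mu$ to $\mathcal E^{\mu-3/2}$. Together with the second inequality in (3.3), this shows that any weak-$*$ limit of $U_\tau$ is a solution.

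*Uniqueness.* Let $U\in L^\infty_t\mathcal E^\mu$ be a solution with zero data and $g=0$. Then $J_\tau U$ is bounded in $\mathcal E^{\mu+3/2}$ and Lipschitz in $\mathcal E^\mu$. Since $J_\tau$ commutes with $A$, Lemma 3.1(ii) and (iii) give

$$
\|(\partial_t+\mathcal M)J_\tau U\|_{\mathcal E^\mu}\le C\|U\|_{\mathcal E^\mu},
$$

uniformly in $\tau$. By (3.8), $\|J_\tau U(t)\|_{\mathcal E^\mu}\le C\int_0^t\|U\|_{\mathcal E^\mu}$. Let $\tau\to\infty$ and apply Gronwall's inequality.

*Continuity in time and (b).* By (3.7) and density, it suffices to treat smooth data and $g$. The solutions are then bounded in $\mathcal E^{\mu+\epsilon}$ for small $\epsilon>0$, and uniformly Lipschitz in $\mathcal E^{\mu-3/2}$. They therefore form a precompact subset of $C_t\mathcal E^\mu$.

In (b), interpolation shows that the coefficients converge uniformly in $H^{s'+1}\times H^{s'}\times H^{s'-1/2}$ for every $s'<s$. Taking $s'$ close to $s$, we can pass to the limit in the equation. Uniqueness identifies the limit. ∎

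## 4. An equivalent system without constraints

Put $Z^\pm=v\pm B$ and $D^\pm=\partial_t+Z^\pm\cdot\nabla$. The interior equations in (1.1) become

$$
D^\mp Z^\pm+\nabla P=0,\qquad\operatorname{div}Z^\pm=0 .
$$

Besides $P=\sigma\kappa$, the boundary conditions are $Z^\pm\cdot\nabla\varphi=\eta_t$ on $\Gamma_t$ and $Z^\pm\cdot\nu=0$ on $\Sigma$.

### 4.1. The unknowns

Our unknown is

$$
u=(\eta,\theta,m^+,m^-)\in\mathbf U^s,\qquad\mathbf U^p:=H^{p+1}(M)\times H^{p-1/2}(M)\times H^p(\mathbb X;\mathbb R^d)^2,
$$

with $\eta\in\mathcal O$. Write $\|u\|_{(p)}$ for the norm of $\mathbf U^p$. The following quantities are functions of $u$ at a fixed time.

Let $\gamma=|\Omega_\eta|^{-1}\int_M\theta$. Define $\alpha^\pm=m^\pm+\nabla\psi^\pm$ on $\Omega_*$ by the compatible Neumann problem

$$
\operatorname{div}(\mathsf g\alpha^\pm)=\gamma\mathsf j,\qquad\nu\cdot\mathsf g\alpha^\pm=\theta\ \text{ on }M,\qquad\nu\cdot\mathsf g\alpha^\pm=0\ \text{ on }\Sigma.\tag{4.1}
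$$

Let $\dot\Phi$ be the derivative of $\eta\mapsto\Phi$ in the direction $\theta$. Put

$$
z^\pm=(D\Phi)^{-T}\alpha^\pm,\qquad Z^\pm=z^\pm\circ\Phi^{-1},\qquad Y^\pm=(D\Phi)^{-1}(z^\pm-\dot\Phi),\qquad X^\pm=Y^\pm|_M .
$$

By (2.6), $\operatorname{div}Z^\pm=\gamma$, and $Z^\pm\cdot\nabla\varphi=\theta$ on $\Gamma_\eta$. It follows that $Y^\pm$ is tangent to $\partial\Omega_*$, and that $X^\pm$ is the $y$-component of $Z^\pm$ on $\Gamma_\eta$. Extend $z^\pm$ and $Y^\pm$ by $E$, without changing notation, and put

$$
N^\pm=\mathcal B(z^\pm,z^\mp)-\mathcal B(m^\pm,Y^\mp).
$$

Let $\mathrm{II}=\nabla\nu$ be the second fundamental form of $\Sigma$, and define $q$ by

$$
\operatorname{div}(\mathsf g\nabla q)=-\mathsf j\operatorname{tr}\big(Dz^+(D\Phi)^{-1}Dz^-(D\Phi)^{-1}\big),\qquad q|_M=0,\qquad\partial_\nu q|_\Sigma=\mathrm{II}(z^+,z^-).
$$

On $\Gamma_\eta$, the chain rule gives $\nabla^2\varphi(Z^+,Z^-)=\Xi(z^+,z^-)-\nabla^2\eta(X^+,X^-)$. Here $\nabla^2\eta$ is the Hessian on $M$, and the symmetric form $\Xi$ is a smooth function of $(y,\eta,\nabla\eta)$. Put

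$$
f=\Xi(z^+,z^-)-\nu\cdot\mathsf g\nabla q|_M .
$$

The **reduced system** is

$$
\begin{aligned}
&\eta_t=\theta,\\
&\mathcal S:=\theta_t+(X^++X^-)\theta+\nabla^2\eta(X^+,X^-)+\sigma G_0\kappa-f=0,\\
&\partial_tm^\pm+Y^\mp\cdot\nabla m^\pm=N^\pm\quad\text{on }\mathbb X.
\end{aligned}\tag{4.2}
$$

Finally, write $k=\mathcal K(\eta)$ and $\mathcal K'=\mathcal K'(\eta)=L_a+c$, and define

$$
\begin{aligned}
F={}&\mathcal K''(\eta)[\theta,\theta]+[X^++X^-,\mathcal K']\theta+\big\{X^-X^+k-\mathcal K'\big(\nabla^2\eta(X^+,X^-)\big)\big\}\\
&+\sigma\big(\lambda L_aG_0\eta+\Pi k-cG_0\kappa\big)+\mathcal K'f .
\end{aligned}\tag{4.3}
$$

**Lemma 4.1.** *On bounded subsets of $\mathbf U^s$ with $\eta\in\mathcal O$, the following hold.*

*(a) The quantities*

$$
\nabla\psi^\pm,z^\pm,Y^\pm,N^\pm\in H^s,\qquad X^\pm,f\in H^{s-1/2},\qquad F\in H^{s-5/2}
$$

*are bounded Lipschitz functions of $u$. For $0<\epsilon<\frac12$, their norms with the index raised by $\epsilon$ are at most $C(1+\|u\|_{(s+\epsilon)})$.*

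*(b) Let $\frac12<\ell\le s-\frac32$, and let $\delta$ denote the difference between the values at $u_1$ and $u_2$. Then*

$$
\|\delta(\nabla\psi^\pm,z^\pm,Y^\pm,N^\pm)\|_\ell+|\delta(X^\pm,f)|_{\ell-1/2}+|(\delta G_0)\kappa(\eta_2)|_{\ell-1/2}\le C\|\delta u\|_{(\ell)} .
$$

*Proof.* (a) We have $\mathsf g,D\Phi\in H^{s+1/2}$ and $\|\dot\Phi\|_{s+\epsilon}\le C|\theta|_{s+\epsilon-1/2}$ for $0\le\epsilon<\frac12$. Lemma 2.1(a) applies to $\psi^\pm$ and $q$ with $p=s+1+\epsilon$, and its constants depend only on $|\eta|_{s+1}$. Together with (2.1), (2.4), the trace theorem and the smooth dependence of the coefficients on $\eta$, this proves every claim except those about $F$.

Expand the first line of (4.3) in local coordinates. The terms containing $\partial^3\theta$ cancel in the commutator. The terms containing $\partial^4\eta$ cancel in the braces. Each remaining product has at most one factor among

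$$
\partial^3\eta,\ \partial^2\theta,\ \partial^2X^\pm\ \in H^{s-5/2}.
$$

Its other factors are smooth functions of $(y,\eta,\partial\eta)$, or belong to the list $\partial^2\eta,\ \theta,\ \partial\theta,\ X^\pm,\ \partial X^\pm$. These all lie in the algebra $H^{s-3/2}$, which multiplies $H^{s-5/2}$ because $s>2$. The product rules and (2.1) give the claims for this line.

In the second line of (4.3), the first term is a bounded Lipschitz function of $\eta$ with values in $H^{s-2}$, by (2.8). The last term is controlled by the bounds on $f$.

(b) By (2.5), $\|\delta(\mathsf g,\mathsf j,(D\Phi)^{\pm1})\|_{\ell+1/2}\le C\|\delta u\|_{(\ell)}$. Likewise $\|\delta\dot\Phi\|_\ell\le C\|\delta u\|_{(\ell)}$.

Subtract the elliptic problems for $\psi^\pm$, for $q$, and for the harmonic extension of $\kappa(\eta_2)$. In each case the difference $\zeta$ of the solutions solves a problem with flux $\mathsf g_1\nabla\zeta+w$, where respectively

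$$
w=\mathsf g_1\delta m^\pm+(\delta\mathsf g)\alpha_2^\pm,\qquad w=(\delta\mathsf g)\nabla q_2,\qquad w=(\delta\mathsf g)\nabla\mathcal H_2\kappa(\eta_2).
$$

Each satisfies $\|w\|_\ell\le C\|\delta u\|_{(\ell)}$. For the last one, use $H^{\ell+1/2}\cdot H^{s-3/2}\subset H^\ell$ on $\Omega_*$, which holds because $s>d/2+1$. Since $\ell>\frac12$, each $w$ has a trace in $H^{\ell-1/2}$.

The differences of the interior sources are $O(\|\delta u\|_{(\ell)})$ in $H^{\ell-1}$. For $q$, this uses the bound on $\delta z^\pm$ from the first problem, and the fact that $H^{s-1}$ multiplies $H^{\ell-1}$. The differences of the conormal data obey the same bound in $H^{\ell-1/2}$. Now apply Lemma 2.1(a) with $p=\ell+1$, take traces, and use (2.4) for $\delta N^\pm$. ∎

Call a curve $u$ *admissible* if it is bounded in $\mathbf U^s$, Lipschitz in $\mathbf U^{s-3/2}$, and satisfies $\eta_t=\theta$. Every solution of (4.2) in $C_t\mathbf U^s$ is admissible. By Lemma 4.1(b) with $\ell=s-\frac32$, the coefficients $(\eta,a(\eta),X^\pm)$ of an admissible curve satisfy (H).

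Let $\mathcal P_u$ be the corresponding operator, with $A=L_{a(\eta)}G$. Since $k_t=\mathcal K'\theta$ and $k_{tt}=\mathcal K'\theta_t+\mathcal K''[\theta,\theta]$, the definition of $F$ gives

$$
\mathcal P_uk=F+\mathcal K'\mathcal S.\tag{4.4}
$$

Here $\mathcal S\in L^\infty_tH^{s-2}$, and $\mathcal K'$ is injective on $H^{s-2}$. Hence $\mathcal S=0$ is equivalent to $\mathcal P_uk=F$.

### 4.2. Equivalence with MHD

To $W_0\in\mathbf H^s$ associate $u_0\in\mathbf U^s$ by

$$
\theta_0=(v_0\cdot\nabla\varphi)\circ\Phi|_M,\qquad m_0^\pm=E\big((D\Phi)^T(Z_0^\pm\circ\Phi)\big).\tag{4.5}
$$

This map is continuous and bounded. For these data $\gamma=0$ and $\nabla\psi^\pm=0$, so (4.1) recovers $Z_0^\pm$.

**Lemma 4.2.** *If $u\in C_t\mathbf U^s$ solves (4.2) with data (4.5), then $(\eta,\frac{Z^++Z^-}2,\frac{Z^+-Z^-}2)$ solves (1.1). Every solution $W\in C([0,T];\mathbf H^s)$ with $\eta\in\mathcal O$ arises in this way, with $u$ bounded in terms of $T$ and $\sup_t\|W\|_{\mathbf H^s}$.*

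*Proof.* We first derive two identities. They require the transport equations in (4.2), the relation $\eta_t=\theta$, the boundary conditions in (4.1), and $\partial_tz^\pm\in L^\infty_tH^{s-3/2}$.

Let $\mathcal L_Y\alpha=Y\cdot\nabla\alpha+\alpha_i\nabla Y_i$ be the Lie derivative of a one-form. Pulling back by $\Phi$ gives

$$
(\partial_t+\mathcal L_{Y^\mp})\alpha^\pm=(D\Phi)^T\big((D^\mp Z^\pm)\circ\Phi\big)+z_i^\pm\nabla z_i^\mp .
$$

Put $\pi^\pm=T_{z_i^\pm}z_i^\mp-T_{m_i^\pm}Y_i^\mp\in C_tH^s$. By the definition of $\mathcal B$, the equation for $m^\pm$ reads $(\partial_t+\mathcal L_{Y^\mp})m^\pm=z_i^\pm\nabla z_i^\mp-\nabla\pi^\pm$. Therefore

$$
(\partial_t+\mathcal L_{Y^\mp})(\alpha^\pm-m^\pm)=(D\Phi)^T\big((D^\mp Z^\pm)\circ\Phi\big)+\nabla\pi^\pm.\tag{4.6}
$$

Next define

$$
P\circ\Phi=\sigma\mathcal H\kappa+q,\qquad V^\pm=D^\mp Z^\pm+\nabla P.\tag{4.7}
$$

The fields $V^\pm$ lie in $H^{s-3/2}$, so they have traces. Applying the tangent derivative $D^\mp$ to $\theta=Z^\pm\cdot\nabla\varphi$ gives

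$$
\theta_t+X^\mp\theta=D^\mp Z^\pm\cdot\nabla\varphi-X^\pm\theta+\nabla^2\varphi(Z^+,Z^-).
$$

Applying it to $Z^\pm\cdot\nu=0$ on $\Sigma$ gives $D^\mp Z^\pm\cdot\nu=-\mathrm{II}(Z^+,Z^-)$. With (2.6), these identities say

$$
V^\pm\cdot\nabla\varphi=\mathcal S\ \text{ on }\Gamma_t,\qquad V^\pm\cdot\nu=0\ \text{ on }\Sigma.\tag{4.8}
$$

Suppose that $u$ solves (4.2). By Lemma 4.1(b), $z^\pm$ and $\nabla\psi^\pm$ are Lipschitz in time with values in $H^{s-3/2}$. The left side of (4.6) is $\nabla(\partial_t\psi^\pm+Y^\mp\cdot\nabla\psi^\pm)$, so $V^\pm$ is a gradient. By (4.8) it has zero normal trace. By the equation for $q$, we have $\operatorname{div}V^\pm=\gamma'(t)$. The divergence theorem gives $\gamma'=0$, and hence $\gamma=0$. A divergence-free gradient with zero normal trace vanishes. Thus $V^\pm=0$, and (1.1) holds.

Conversely, let $W$ solve (1.1). Test the momentum equation with gradients of functions that vanish near the free surface. This shows that $P$ is the weak solution of the mixed boundary problem solved by (4.7). So (4.7) holds, and $\partial_tz^\pm\in C_tH^{s-3/2}$.

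Define $\theta=\eta_t$ and $\alpha^\pm,z^\pm,Y^\pm$ from $W$. The last equation in (4.2) is now linear in $m^\pm$. By (2.2) and (2.4), it has a unique solution in $C_tH^s$ with data (4.5), and this solution obeys the stated bound.

The right side of (4.6) is $\nabla(\pi^\pm-P\circ\Phi)$, and $\alpha^\pm-m^\pm$ vanishes initially on $\Omega_*$. The $C^1$ flow $\phi_t$ of $Y^\mp$ preserves $\Omega_*$, so

$$
\phi_t^*(\alpha^\pm-m^\pm)(t)=\nabla\int_0^t(\pi^\pm-P\circ\Phi)(t')\circ\phi_{t'}\,dt' .
$$

Thus $\alpha^\pm-m^\pm$ is a gradient, and $\alpha^\pm$ is the field determined by (4.1). Finally, (4.8) gives $\mathcal S=0$. ∎

## 5. Proof of Theorem 1

Throughout this section, $\mu=s-\frac52$, so that $\mathcal E^\mu=H^{s-1}\times H^{s-5/2}$.

### (a) Existence

Fix $s'$ with $\max(d/2+1,s-\frac12)<s'<s$. Then $\frac32-s'<\mu<s'-2$.

Choose $K_*$, and a ball about $\eta_0$ in $H^{s'+1}$, so that the ball lies in $\mathcal O\cap\{\|\eta\|_{L^\infty}\le\rho-1/(2K_0)\}$. Both $K_*$ and the radius can be taken to depend only on $K_0$. Put $k_0=\mathcal K(\eta_0)$ and $k_1=\mathcal K'(\eta_0)\theta_0$. By Lemma 2.1(b) and the inverse function theorem, $\mathcal K$ has an inverse with values in this ball. The inverse is defined on an $H^{s'-1}$ ball about $k_0$ of radius $\epsilon_1(K_0)\le1$.

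Let $\mathcal C$ be the set of curves $(k,m)$, with $m=(m^+,m^-)$, that have initial values $(k,k_t,m)(0)=(k_0,k_1,m_0)$ and satisfy

$$
\sup_{[0,T]}\big(\|(k,k_t)\|_{\mathcal E^\mu}+\|m\|_s\big)\le K,\qquad\operatorname{Lip}(k_t;H^{s-4})+\operatorname{Lip}(m;H^{s-1})\le K_1 .
$$

By interpolation and Arzelà–Ascoli, $\mathcal C$ is a compact convex subset of $(C_tH^{s'-1}\cap C_t^1H^{s'-5/2})\times C_tH^{s'}$. It is nonempty for large $K,K_1$: take $m=m_0$ and solve $k_{tt}+(1-\Delta_M)^{3/2}k=0$.

By interpolation, if $T$ is small in terms of $K_0,K,K_1$, then $(k,k_t,m)$ stays within $\epsilon_1/2$ of its initial value in $\mathcal E^{s'-5/2}\times H^{s'}$. We can therefore define

$$
\eta=\mathcal K^{-1}(k),\qquad\theta=\mathcal K'(\eta)^{-1}k_t,\qquad u=(\eta,\theta,m).
$$

Lemma 2.1(b) and (2.10), used with $s'$ in place of $s$, give

$$
\|u\|_{(s')}\le C(K_0),\qquad\|u\|_{(s)}\le C(K_0,K).\tag{5.1}
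$$

Taking difference quotients in (2.9) gives $\eta_t=\theta$. Also,

$$
\mathcal K'(\eta(t))\big(\theta(t)-\theta(t')\big)=k_t(t)-k_t(t')-\big(\mathcal K'(\eta(t))-\mathcal K'(\eta(t'))\big)\theta(t').
$$

The right side is $O(|t-t'|)$ in $H^{s-4}$, so $\theta$ is Lipschitz in $H^{s-2}$. Thus $u$ is admissible, with Lipschitz constant $C(K_0,K,K_1)$.

Define $(\hat k,\hat m)$ by solving, with the same initial data,

$$
\mathcal P_u\hat k=F(u),\qquad\partial_t\hat m^\pm+Y^\mp(u)\cdot\nabla\hat m^\pm=N^\pm(u).
$$

Apply Proposition 3.2 with $s'$ in place of $s$, together with (2.2), (5.1) and Lemma 4.1. This gives

$$
\sup_{[0,T]}\big(\|(\hat k,\hat k_t)\|_{\mathcal E^\mu}+\|\hat m\|_s\big)\le C_0e^{C_1T}(1+C_1T),
$$

where $C_0$ depends only on $K_0$, and $C_1=C_1(K_0,K,K_1)$. If the left side is at most $K$, the equations bound $|\hat k_{tt}|_{s-4}+\|\hat m_t\|_{s-1}$ by a constant $C_2(K_0,K)$ that does not depend on $K_1$.

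Choose $K\ge2C_0$, then $K_1\ge2C_2$, and then $T$ small. The map $(k,m)\mapsto(\hat k,\hat m)$ now sends $\mathcal C$ into itself.

This map is continuous. Indeed, convergence in $\mathcal C$ implies convergence of $u$ in $C_t\mathbf U^{s'}$. By Lemma 4.1(a) at level $s'$, every limit point of the images solves the limiting linear problems, and those solutions are unique.

Schauder's theorem gives a fixed point. By the linear theory, $(k,k_t)\in C_t\mathcal E^\mu$ and $m\in C_tH^s$. Then (2.9) and Lemma 2.1(b) give $u\in C_t\mathbf U^s$. By (4.4), $u$ solves (4.2). Lemma 4.2 completes the proof of (a).

### (b) Uniqueness

Take two solutions, choose $K_*$ large enough for both, and let $u_1,u_2$ be given by Lemma 4.2. Fix $\frac12<\ell<s-\frac32$, and put $h=\delta\eta$.

Let $\mathcal P$ have the vector fields $X_1^\pm$ and the operator $A=G(\eta_1)L_{\bar a}$, with $\bar a$ from (2.9). It satisfies (H). Subtracting the surface equations gives

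$$
\begin{aligned}
\mathcal Ph={}&\delta f-(\delta X^++\delta X^-)\theta_2-\nabla^2\eta_2:\delta(X^+\otimes X^-)-\sigma(\delta G_0)\kappa(\eta_2)\\
&+(\nabla_{X_1^-}X_1^+)h+\sigma\Pi h-\sigma G_0(\eta_1)\big((\bar c-\lambda)h\big).
\end{aligned}
$$

The first line is $O(\|\delta u\|_{(\ell)})$ in $H^{\ell-1/2}$. This follows from Lemma 4.1(b), because $\nabla\theta_2,\nabla^2\eta_2\in H^{s-3/2}$. The second line obeys the same bound, because $\nabla_{X_1^-}X_1^+\in H^{s-3/2}$ and $\bar c\in H^{s-1}$ multiplies $H^{\ell+1/2}$. Similarly,

$$
(\partial_t+Y_1^\mp\cdot\nabla)\delta m^\pm=\delta N^\pm-\delta Y^\mp\cdot\nabla m_2^\pm
$$

is $O(\|\delta u\|_{(\ell)})$ in $H^\ell$.

Apply Proposition 3.2 with exponent $\ell-\frac12\in(0,s-2)$, then (2.2) and Gronwall's inequality. We obtain

$$
\sup_{[0,T]}\|u_1-u_2\|_{(\ell)}\le C\|u_1(0)-u_2(0)\|_{(\ell)}.\tag{5.2}
$$

This proves (b).

### (c) Continuous dependence

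Let the data converge in $\mathbf H^s$. Then $u_j(0)\to u(0)$ in $\mathbf U^s$, and the solutions $u_j$ are bounded in $C_t\mathbf U^s$. By (5.2) and interpolation, $u_j\to u$ in $C_t\mathbf U^{s'}$ for every $s'<s$.

Let $\bar k_j$ solve $\mathcal P_{u_j}\bar k_j=F(u)$ with the initial data of $k$. By Proposition 3.2(b), $(\bar k_j,\partial_t\bar k_j)\to(k,k_t)$ in $C_t\mathcal E^\mu$. Apply (3.7) to $k_j-\bar k_j$, and use that $F$ is Lipschitz. This gives, uniformly in $t$,

$$
\|(k_j-k,\partial_tk_j-k_t)(t)\|_{\mathcal E^\mu}\le o(1)+C\int_0^t\|u_j-u\|_{(s)}.
$$

By (2.9), Lemma 2.1(b) and $k_t=\mathcal K'(\eta)\theta$, the left side controls $|\eta_j-\eta|_{s+1}+|\theta_j-\theta|_{s-1/2}$.

For the transport equations we omit the signs $\pm$. We have

$$
(\partial_t+Y\cdot\nabla)\partial_im=\Theta_i(u):=\partial_iN-\partial_iY\cdot\nabla m,
$$

and $\Theta$ is Lipschitz from bounded subsets of $\mathbf U^s$ to $H^{s-1}$. Let $\xi_j$ solve $(\partial_t+Y_j\cdot\nabla)\xi_j=\Theta(u)$, with $\xi_j(0)=\nabla m(0)$.

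Then $\xi_j\to\nabla m$ in $C_tH^{s-1}$. To see this, approximate the fixed data and source by smooth ones, using (2.2). For smooth data and source, the limiting solution $\xi$ lies in $C_tH^s$. The error $(Y_j-Y)\cdot\nabla\xi$ then tends to zero in $H^{s-1}$, and (2.2) applies again.

Estimating $\nabla m_j-\xi_j$ by (2.2) and combining the bounds, we find

$$
\|(u_j-u)(t)\|_{(s)}\le o(1)+C\int_0^t\|u_j-u\|_{(s)}.
$$

So $u_j\to u$ in $C_t\mathbf U^s$. By Lemma 4.1(a), $(\eta_j,z_j^\pm)\to(\eta,z^\pm)$ uniformly in $H^{s+1}\times H^s$. This is (c).

### (d) Persistence of regularity

By iteration, it suffices to take $s_1=s+\epsilon$ with $0<\epsilon<\frac12$. By (a) and (b), it suffices to bound $\|u\|_{(s_1)}$ on any interval $[0,T')\subset[0,T]$ on which $W$ is continuous in $\mathbf H^{s_1}$. On such an interval $u$ is continuous in $\mathbf U^{s_1}$, by the construction in Lemma 4.2.

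Since $\mu+\epsilon<s-2$, Proposition 3.2 applies to $\mathcal P_uk=F$ in $\mathcal E^{\mu+\epsilon}$, with constants that depend only on $\sup_t\|u\|_{(s)}$. By (2.10) and Lemma 2.1(b),

$$
|\eta|_{s_1+1}+|\theta|_{s_1-1/2}\le C\big(1+\|(k,k_t)\|_{\mathcal E^{\mu+\epsilon}}\big).
$$

Use (2.3) for $m$, and the bounds with raised index in Lemma 4.1(a). This gives

$$
\|u(t)\|_{(s_1)}\le C\Big(1+\|u(0)\|_{(s_1)}+\int_0^t\|u\|_{(s_1)}\Big),
$$

with $C$ independent of $T'$. Gronwall's inequality proves (d). ∎

## 6. Proof of Theorem 2

Any compactly supported divergence-free field $V$ gives a steady solution with $Z^+=V$ and $Z^-=0$. We place a wave packet at a hyperbolic point of $V$, as in the short-wave instability method [FV]. The critical index is the one at which Bourgain and Li [BL] proved ill-posedness for the Euler equations.

**The steady field.** Put the origin at the centre of a small ball contained in every $\Omega_\eta$. Choose a smooth divergence-free field $V_0$, supported in this ball and equal to $(x_1,-x_2,0,\dots,0)$ near $0$. Fix $\omega>0$ with $e^{\omega\varepsilon}\ge8\varepsilon^{-2}$, and set

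$$
V=\frac\omega J\sum_{j=1}^JV_j,\qquad V_j(x)=2^{-j}V_0(2^jx).
$$

The norms of $V_j$ in $\dot H^{d/2+1\pm1}(\mathbb R^d)$ are $O(2^{\pm j})$. Hence the inner product of $V_i$ and $V_j$ in $\dot H^{d/2+1}$ is $O(2^{-|i-j|})$. It follows that $\|V\|_{d/2+1}\le C\omega J^{-1/2}$. Fix $J$ so large that $\|V\|_s\le\varepsilon/2$. Near $0$ we have $V=\omega(x_1,-x_2,0,\dots,0)$.

**The wave packet.** Let $S_tx=(e^{-\omega t}x_1,e^{\omega t}x_2,x_3,\dots,x_d)$. Choose $\zeta\in C_c^\infty$ with $\|\zeta\|_0^2=2$, such that $\zeta\circ S_t$ is supported in that neighbourhood of $0$ for $0\le t\le\varepsilon$. Put

$$
\phi=(\partial_2\psi,-\partial_1\psi,0,\dots,0),\qquad\psi=\frac{\zeta(S_tx)\sin(ne^{\omega t}x_2)}{ne^{\omega t}} .
$$

Then $\phi$ is divergence-free, and $(\partial_t+V\cdot\nabla)\phi=(0,-2\omega\phi_2,0,\dots,0)$. Let $n\to\infty$ with everything else fixed. For each real $p$,

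$$
\|(\partial_t+V\cdot\nabla)\phi\|_0=O(n^{-1}),\qquad\|\nabla\phi\|_{L^\infty}=O(n),\qquad\|\phi(t)\|_{H^p(\mathbb X)}=(1+o(1))(ne^{\omega t})^p.\tag{6.1}
$$

Take $\eta_0=0$, $Z_0^+=V$ and $Z_0^-=b\,\phi(0)$, where $b=\frac\varepsilon4n^{-s}$. For large $n$, $\|v_0\|_s+\|B_0\|_s\le\varepsilon$. The solution is smooth by Theorem 1(d). If $T^*\le\varepsilon$ for one such $n$, we are done. So assume $T^*>\varepsilon$.

**Energy bounds.** The volume is conserved, so $|\Gamma_t|\ge|M|$. For the ball this is the isoperimetric inequality, and for the slab it holds for every graph. We also have

$$
\int_{\Omega_t}Z^\pm\cdot\nabla P=\sigma\frac d{dt}|\Gamma_t|,\qquad\int_{\Omega_t}V\cdot\nabla P=0 .
$$

Consequently,

$$
\frac d{dt}\Big(\tfrac12\|Z^-\|_0^2+\sigma|\Gamma_t|\Big)=0,
$$

$$
\frac d{dt}\Big(\tfrac12\|Z^+-V\|_0^2+\sigma(|\Gamma_t|-|M|)\Big)=-\int_{\Omega_t}(Z^-\cdot\nabla V)\cdot(Z^+-V).
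$$

The first identity gives $\|Z^-\|_0=O(b)$. The second then gives $\|Z^+-V\|_0=O(b)$ on $[0,\varepsilon]$.

**Growth.** Test the equation for $Z^-$ with $\phi$. By (6.1), and since $s>1$,

$$
\frac d{dt}\int Z^-\cdot\phi=\int Z^-\cdot(\partial_t+Z^+\cdot\nabla)\phi=O(bn^{-1}+b^2n)=o(b).
$$

Thus $\int Z^-(\varepsilon)\cdot\phi(\varepsilon)=(1+o(1))b$. Using (6.1) with $p=-s$, we conclude that for large $n$,

$$
\|Z^-(\varepsilon)\|_s\ge(1-o(1))\,b\,(ne^{\omega\varepsilon})^s=(1-o(1))\frac\varepsilon4e^{s\omega\varepsilon}\ge\frac1\varepsilon .
$$

Since $Z^-=v-B$, this proves Theorem 2. ∎
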